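\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cST}{\mathcal{ST}}

\begin{document}
\parskip 6pt

\begin{center}
{\Large\bf On Prefix Exchange for Permutations and Involutions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Write $\cS_n(\sigma)$ and $\cI_n(\sigma)$ for the sets of $\sigma$-avoiding permutations and involutions of length $n$. Two patterns $\alpha,\beta$ form a prefix exchanging pair over permutations if $|\cS_n(\alpha\oplus\tau)|=|\cS_n(\beta\oplus\tau)|$ for all $n$ and all nonempty $\tau$, and similarly over involutions. The known pairs, due to Backelin-West-Xin, Stankova-West, and Bousquet-M\'elou and Steingr\'imsson, all come from equivalences for transversals of Young diagrams. In this paper, we prove the converse: prefix exchange over permutations is the same relation as shape-Wilf-equivalence. For patterns that are involutions, prefix exchange over involutions is likewise the same as equivalence for symmetric transversals. We then prove that every prefix exchanging pair over involutions is also one over permutations, and that its two patterns share an explicit final segment. As an application, the exchanges of Bousquet-M\'elou and Steingr\'imsson are the only ones over involutions for all but a proportion $O(k^{-4})$ of the patterns of length $k$. In particular, almost every pattern can be exchanged over involutions with no other.

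\section{Introduction}

Let $\cS_n$ and $\cI_n$ be the sets of permutations and involutions of $[n]=\{1,\ldots,n\}$. We write $\sigma\le\pi$ if $\pi$ has a subsequence order isomorphic to $\sigma$, and otherwise say that $\pi$ {\em avoids} the pattern $\sigma$. Patterns listed in parentheses, as in $\cS_n(\sigma)$ or $\cS_n(\sigma,\sigma')$, are to be avoided. We identify $\pi$ with the set of points $(i,\pi_i)$.

The {\em direct sum} $\sigma\oplus\tau$ places $\tau$ above and to the right of $\sigma$. The {\em skew sum} $\sigma\ominus\tau$ places $\tau$ below and to the right of $\sigma$. Every pattern is uniquely a direct sum of indecomposable patterns, called its {\em components}. Put $I_k=12\cdots k$ and $J_k=k\cdots21$.

Following \cite{Jaggard,YWZ}, nonempty patterns $\alpha$ and $\beta$ form a {\em prefix exchanging pair over permutations} if
$$|\cS_n(\alpha\oplus\tau)|=|\cS_n(\beta\oplus\tau)|\qquad\text{for all $n$ and all nonempty $\tau$.}$$
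Replacing $\cS_n$ by $\cI_n$ defines a {\em prefix exchanging pair over involutions}. In either setting we call $\beta$ a {\em partner} of $\alpha$. Such pairs supply the known infinite families in Wilf's problem of classifying patterns by their numbers of avoiders; see Vatter \cite{Vatter} for a recent account of that problem.

The known pairs were found through Young diagrams. A {\em diagram} is a finite set $\lambda$ of squares $(x,y)$ with positive coordinates that is closed under decreasing a coordinate. Columns are numbered from the left and rows from the bottom. A {\em transversal} of $\lambda$ is a set of its squares, called {\em points}, with exactly one in each row and column. An {\em occurrence} of $\sigma$ is a set of points that is order isomorphic to $\sigma$ and lies in a rectangle $[x]\times[y]\subseteq\lambda$. Let $\cT_\lambda(\sigma)$ be the set of transversals with no occurrence of $\sigma$. For self-conjugate $\lambda$, let $\cST_\lambda(\sigma)$ consist of those that are also {\em symmetric}, that is, invariant under $(x,y)\mapsto(y,x)$. We write
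\begin{align*}
\alpha\sim_s\beta\quad&\text{if }|\cT_\lambda(\alpha)|=|\cT_\lambda(\beta)|\text{ for every }\lambda,\\
\alpha\approx_s\beta\quad&\text{if }|\cST_\lambda(\alpha)|=|\cST_\lambda(\beta)|\text{ for every self-conjugate }\lambda.
\end{align*}
The first relation is {\em shape-Wilf-equivalence}. The empty pattern counts as an involution and is equivalent only to itself.

Backelin-West-Xin \cite{BWX}, extending Babson-West \cite{BW}, showed that shape-Wilf-equivalent patterns can be exchanged over permutations, and that $I_k\sim_sJ_k$. Stankova-West \cite{SW} added $231\sim_s312$. For involutions, Jaggard \cite{Jaggard} used symmetric transversals to exchange $I_k$ and $J_k$ for $k\le3$, and Bousquet-M\'elou and Steingr\'imsson \cite{BS} did so for all $k$. Dukes-Jel\'inek-Mansour-Reifegerste \cite{DJMR} completed the Wilf classification over involutions up to length $7$. Yan-Wang-Zhou \cite{YWZ} showed that the exchange of $I_3$ and $J_3$ over involutions can be made to preserve the peak set, and Zhou-Yan \cite{ZY} extended this to all $k$.

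These works construct prefix exchanging pairs. We ask which pairs can exist. Our first two theorems are converses to the reductions on which the constructions rest.

\begin{theorem}\label{thm:perm}
Two patterns $\alpha$ and $\beta$ form a prefix exchanging pair over permutations if and only if $\alpha\sim_s\beta$.
\end{theorem}

\begin{theorem}\label{thm:sym}
We have $|\cI_n(\alpha\oplus\tau)|=|\cI_n(\beta\oplus\tau)|$ for all $n$ and all nonempty involutions $\tau$ if and only if $\alpha\approx_s\beta$.
\end{theorem}

Suffixes $\tau$ that are not involutions reveal much more about $\alpha$. Let $\alpha=\alpha^{(1)}\oplus\cdots\oplus\alpha^{(s)}$ be the decomposition into components, and take the largest $j\ge0$ with $\alpha^{(1)}\oplus\cdots\oplus\alpha^{(j)}\le\alpha^{-1}$. We call this sum the {\em head} of $\alpha$, and we call $\alpha^{(j+1)}\oplus\cdots\oplus\alpha^{(s)}$ the {\em tail} of $\alpha$.

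\begin{example}
An involution is its own head. An indecomposable pattern that is not an involution is its own tail. The pattern $21453=21\oplus231$ has head $21$ and tail $231$.
\end{example}

\begin{theorem}\label{thm:main}
Let $\alpha$ have head $\alpha'$ and tail $\gamma$.
\begin{itemize}
\item[(1)] Every partner $\beta$ of $\alpha$ over involutions is a partner of $\alpha$ over permutations. Moreover, $\beta$ has tail $\gamma$, and its head $\beta'$ satisfies $\alpha'\sim_s\beta'$.
\item[(2)] If $\alpha'$ is an involution, then the partners of $\alpha$ over involutions are exactly the patterns $\beta'\oplus\gamma$, where $\beta'$ is an involution with $\alpha'\approx_s\beta'$.
\end{itemize}
\end{theorem}

For instance, an indecomposable pattern that is not an involution is its own only partner over involutions. We also show that no member of the Stankova-West family passes to involutions.

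\begin{theorem}\label{thm:SW}
There is no pattern $\gamma$, empty or not, for which $231\oplus\gamma$ and $312\oplus\gamma$ form a prefix exchanging pair over involutions.
\end{theorem}

Say that two patterns are {\em monotonically related} if they are connected by a sequence of moves $I_a\oplus\gamma\leftrightarrow J_a\oplus\gamma$. By Theorems \ref{thm:perm}, \ref{thm:main} and \ref{thm:SW}, any further prefix exchanging pair over involutions would be a shape-Wilf-equivalence not generated by those of \cite{BWX} and \cite{SW}. We rule out such pairs for the monotone patterns and for almost all patterns.

\begin{corollary}\label{cor:mono}
Over permutations and over involutions, the partners of $I_k$ are exactly the patterns $J_a\oplus I_{k-a}$ with $1\le a\le k$.
\end{corollary}

\begin{corollary}\label{cor:count}
For all but $O((k-4)!)$ patterns $\alpha\in\cS_k$, the partners of $\alpha$ over involutions are exactly the patterns monotonically related to $\alpha$. Hence prefix exchange over involutions divides $\cS_k$ into
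$$k!-(k-2)!-(k-3)!+O((k-4)!)$$
classes, and almost every pattern is its own only partner.
\end{corollary}

By \cite{YWZ,ZY}, the monotone exchanges can be made to preserve peak sets. So both corollaries remain true if the exchange is required to preserve the peak set. We do not classify the relations $\sim_s$ and $\approx_s$ themselves, and when the head is not an involution, Theorem \ref{thm:main} gives only necessary conditions.

The paper proceeds as follows. In Section \ref{sec:2}, we prove Theorems \ref{thm:perm} and \ref{thm:sym} by constructing suffixes that isolate diagrams with a given number of corners. In Section \ref{sec:3}, we prove Theorem \ref{thm:main} by overlapping a pattern with its inverse and establishing a cancellation law. Theorem \ref{thm:SW} and the corollaries are proved in Section \ref{sec:4}. Like Ray-West \cite{RW}, we count permutations that are not much longer than the pattern they contain.

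\section{Proof of Theorems \ref{thm:perm} and \ref{thm:sym}}\label{sec:2}

We start with some terminology. Only diagrams that have a transversal are considered, including the empty diagram. The {\em order} of a diagram is its number of columns. Squares are compared coordinatewise, and the maximal squares of a diagram are its {\em corners}.

Fix a diagram $\lambda$ and a set $\Sigma$ of nonempty patterns. A {\em placement} is a set of squares of $\lambda$ with at most one in each row and column. The {\em anchor} of an occurrence is the square formed by its smallest column and its smallest row. The {\em anchors} of a placement $P$ are the anchors of the occurrences in $P$ of patterns from $\Sigma$. Put
$$W(P)=\{(x,y)\in\lambda\mid x<x'\text{ and }y<y'\text{ for some anchor }(x',y')\text{ of }P\}.$$

\begin{example}
Let $\Sigma=\{4231\}$ and $P=645231$. The maximal anchors are $(1,3)$ and $(3,1)$. They come from the subsequences $6453$ and $5231$.
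\end{example}

An occurrence that uses a square of $W(P)$ has its anchor in $W(P)$, so that anchor is not maximal. Hence adding or removing points inside $W(P)$ changes neither the maximal anchors nor $W(P)$.

Call a placement $G$ {\em admissible} if it is disjoint from $W(G)$ and can be completed to a transversal of $\lambda$ by squares of $W(G)$. In that case, let $\mu(G)$ be the diagram obtained from $W(G)$ by deleting the rows and columns that meet $G$. It has at most as many corners as $G$ has maximal anchors.

The next lemma is the colouring argument of \cite{BW,BWX}, together with its symmetric form from \cite{Jaggard,BS}.

\begin{lemma}\label{lem:colour}
Let $\alpha$ and $\tau$ be nonempty. With $\Sigma=\{\tau\}$, we have
\begin{equation}\label{eq:col}
|\cT_\lambda(\alpha\oplus\tau)|=\sum_{G\ \mathrm{admissible}}|\cT_{\mu(G)}(\alpha)|.
\end{equation}
Suppose that $\lambda$ is self-conjugate and that $\alpha$ or $\tau$ is an involution. With $\Sigma=\{\tau,\tau^{-1}\}$, we have
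\begin{equation}\label{eq:scol}
|\cST_\lambda(\alpha\oplus\tau)|=\sum_{G\ \mathrm{admissible,\ symmetric}}|\cST_{\mu(G)}(\alpha)|.
\end{equation}
\end{lemma}

\begin{proof}
By the observation above, each transversal $T$ is uniquely a union $G\cup T'$ with $G$ admissible and $T'\subseteq W(G)$, namely with $G=T\setminus W(T)$. For fixed $G$, the set $T'$ runs over the transversals of $\mu(G)$. Moreover, $T$ contains $\alpha\oplus\sigma$ for some $\sigma\in\Sigma$ exactly when $T'$ contains $\alpha$ in $\mu(G)$. This gives (\ref{eq:col}).

In the second case, $T$ is symmetric exactly when $G$ and $T'$ are. Since $\alpha$ or $\tau$ is an involution, a symmetric $T$ avoids $\alpha\oplus\tau$ if and only if it avoids $\alpha\oplus\tau^{-1}$. This gives (\ref{eq:scol}).
\end{proof}

To invert these formulas, we need suffixes for which each additional maximal anchor forces many additional points. Given patterns $\rho,\rho'$, possibly empty, and positive integers $B,N$, define
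\begin{equation}\label{eq:tau}
\tau_j=\rho\ominus\underbrace{I_B\ominus\cdots\ominus I_B}_{N+j}\ominus\rho'\qquad(j\ge0).
\end{equation}

\begin{lemma}\label{lem:key}
Let $\Sigma=\{\tau_0\}$ and $N>j(s+|\rho|+|\rho'|)$. If a permutation $\pi$ of length at most $|\tau_0|+s$ has at least $j+1$ maximal anchors, then $\pi$ contains $\tau_j$.
\end{lemma}

\begin{proof}
Choose occurrences $X_0,\ldots,X_j$ of $\tau_0$ with maximal anchors $(x_i,y_i)$, where $x_0<\cdots<x_j$ and $y_0>\cdots>y_j$. Call the $N$ displayed copies of $I_B$ in an occurrence its middle blocks.

For each $i$, at most $s+|\rho|+|\rho'|$ points of $\pi$ lie outside the middle blocks of $X_i$. By the bound on $N$, some middle block $C$ of $X_0$ is covered by the middle blocks of every $X_i$. As $C$ is increasing and has $B$ points, it is itself a middle block of every $X_i$, say the $p_i$-th from the left.

Take the part of $X_i$ before $C$, then $C$, then the part of $X_l$ after $C$. The first part lies above and to the left of $C$, and the last lies below and to the right of $C$. So the union has the form (\ref{eq:tau}) with $N+p_i-p_l$ middle blocks. Its smallest column is $x_i$ and its smallest row is $y_l$.

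If $p_{l+1}\ge p_l$, the union for $i=l+1$ contains an occurrence of $\tau_0$ whose anchor is at least $(x_{l+1},y_l)$. This contradicts the maximality of $(x_l,y_l)$. Thus $p_0>p_1>\cdots>p_j$, and the union for $i=0$, $l=j$ contains $\tau_j$.
\end{proof}

We next choose $\rho$ and $\rho'$ so as to control the distances between the anchors. Let $r\ge1$, and take integers
$$1=a_0\le a_1\le\cdots\le a_{r-1}\le B,\qquad 1=b_0\le b_1\le\cdots\le b_{r-1}\le B.$$
Set
\begin{equation}\label{eq:rho}
\rho=I_{a_0}\ominus\cdots\ominus I_{a_{r-1}},\qquad \rho'=I_{b_{r-1}}\ominus\cdots\ominus I_{b_0}.
\end{equation}

A diagram $\mu$ with $r$ corners has $r$ groups of columns of equal length, say of sizes $c_0,\ldots,c_{r-1}$ from left to right. It also has $r$ groups of rows of equal length, say of sizes $e_0,\ldots,e_{r-1}$ from bottom to top. Column group $i$ meets row group $j$ exactly when $i+j\le r-1$.

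\begin{lemma}\label{lem:weight}
Let $\Sigma=\{\tau_0\}$ with $\rho,\rho'$ as in (\ref{eq:rho}). Let $\mu$ have $r$ corners and order $m$, and let $\lambda$ be the square of order $|\tau_{r-1}|+m$. The number of admissible placements $G$ that are order isomorphic to $\tau_{r-1}$ and satisfy $\mu(G)=\mu$ is
\begin{equation}\label{eq:weight}
\prod_{i=1}^{r-1}\binom{a_i+c_i-1}{c_i}\binom{b_i+e_i-1}{e_i}.
\end{equation}
If $a_i=b_i$ for all $i$ and $\mu$ is self-conjugate, then $\prod_{i=1}^{r-1}\binom{a_i+c_i-1}{c_i}$ of these placements are symmetric.
\end{lemma}

\begin{proof}
Both $\tau_0$ and $\tau_{r-1}$ are skew sums of increasing blocks, and $\tau_{r-1}$ has $r-1$ more blocks. Count blocks from either end starting with $0$. An occurrence of $\tau_0$ in $\tau_{r-1}$ sends each block into a single block, and distinct blocks into distinct blocks. So if it starts in block $i$ from the left, then $i\le r-1$ and it ends in block $j$ from the right for some $j\le r-1-i$.

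Conversely, the block sizes increase weakly up to $B$ and then decrease weakly. Hence, for each $i\le r-1$, the blocks of $\tau_0$ fit into consecutive blocks of $\tau_{r-1}$ starting with block $i$. The first and last blocks of $\tau_0$ are single points, so each may be sent to the last point of its block. Thus the maximal anchors of $\tau_{r-1}$ are
$$(a_0+\cdots+a_i,\ b_0+\cdots+b_{r-1-i}),\qquad 0\le i\le r-1.$$
No point of $\tau_{r-1}$ lies strictly below and to the left of an anchor, because the points above and to the right of any point form an increasing sequence.

A copy $G$ of $\tau_{r-1}$ in $\lambda$ is determined by its $m$ empty columns and $m$ empty rows. Let $x_0<\cdots<x_{r-1}$ be the columns of its maximal anchors, and put $x_{-1}=0$. Then $G$ is admissible with $\mu(G)=\mu$ exactly when $c_i$ empty columns lie between $x_{i-1}$ and $x_i$ for each $i$, and the corresponding condition holds for rows. There are $a_i-1$ occupied columns between $x_{i-1}$ and $x_i$, so these empty columns can be placed in $\binom{a_i+c_i-1}{c_i}$ ways. This number is $1$ for $i=0$. The rows are counted in the same way, which gives (\ref{eq:weight}).

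If $a_i=b_i$ for all $i$, then $\tau_{r-1}$ is an involution. So $G$ is symmetric exactly when its empty rows and empty columns have the same indices.
\end{proof}

We can now prove the two converse theorems.

\noindent{\bf Proof of Theorem \ref{thm:perm}.}
Sufficiency follows from (\ref{eq:col}). For necessity, let $(\alpha,\beta)$ be a prefix exchanging pair, put $F(\mu)=|\cT_\mu(\alpha)|-|\cT_\mu(\beta)|$, and suppose that $F$ is not identically zero. Let $r$ be the least number of corners of a diagram on which $F\ne0$. Let $m$ be the least order of such a diagram with $r$ corners. Since $F$ vanishes on the empty diagram, $r,m\ge1$.

Take any weakly increasing sequences $(a_i)$ and $(b_i)$ as above. Choose $B\ge\max(m,a_{r-1},b_{r-1})$ and $N>3r^2B$, and define $\tau_j$ by (\ref{eq:tau}) and (\ref{eq:rho}). Apply (\ref{eq:col}) with $\tau=\tau_0$ to the square of order
$$n=|\tau_{r-1}|+m\le|\tau_r|=|\tau_0|+rB.$$
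The hypothesis gives $\sum_GF(\mu(G))=0$. Note that Lemma \ref{lem:key} applies with $s=rB$ and any $j\le r$.

Consider a term with $F(\mu(G))\ne0$. Then $|G|<n\le|\tau_r|$, so $G$ has at most $r$ maximal anchors by Lemma \ref{lem:key}. By the choice of $r$, the diagram $\mu(G)$ has exactly $r$ corners and $G$ has exactly $r$ maximal anchors. Therefore $G$ contains $\tau_{r-1}$. By the choice of $m$, we also have $|G|\le n-m=|\tau_{r-1}|$. So $G$ is a copy of $\tau_{r-1}$ and $\mu(G)$ has order $m$. Lemma \ref{lem:weight} now yields
\begin{equation}\label{eq:poly}
\sum_\mu F(\mu)\prod_{i=1}^{r-1}\binom{a_i+c_i-1}{c_i}\binom{b_i+e_i-1}{e_i}=0,
\end{equation}
where $\mu$ runs over the diagrams of order $m$ with $r$ corners.

The left side of (\ref{eq:poly}) is a polynomial in the $a_i$ and $b_i$, $i\ge1$, that does not involve $B$ or $N$. It vanishes on all pairs of weakly increasing sequences of positive integers, and these include Cartesian products of arbitrarily large finite sets. Hence it is the zero polynomial.

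On the other hand, $\binom{a+c-1}{c}$ has degree $c$ in $a$, and a diagram of order $m$ is determined by its numbers $c_i,e_i$ with $i\ge1$. So the products in (\ref{eq:poly}) are linearly independent. Thus every $F(\mu)$ in (\ref{eq:poly}) is zero, contrary to the choice of $r$ and $m$.\qed

\noindent{\bf Proof of Theorem \ref{thm:sym}.}
Sufficiency follows from (\ref{eq:scol}). For necessity, suppose that $F(\mu)=|\cST_\mu(\alpha)|-|\cST_\mu(\beta)|$ is not identically zero, and define $r$ and $m$ as above, now among self-conjugate diagrams. Take $b_i=a_i$ for all $i$, so that $\tau_0$ is an involution.

Apply (\ref{eq:scol}) to the square of order $|\tau_{r-1}|+m$. Exactly as before, a nonzero term of $\sum_GF(\mu(G))$ comes from a copy $G$ of $\tau_{r-1}$ for which $\mu(G)$ has $r$ corners. The second part of Lemma \ref{lem:weight} gives
$$\sum_\mu F(\mu)\prod_{i=1}^{r-1}\binom{a_i+c_i-1}{c_i}=0,$$
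summed over the self-conjugate diagrams of order $m$ with $r$ corners. Such a diagram is determined by $c_1,\ldots,c_{r-1}$, so linear independence gives the same contradiction.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:3}

Theorem \ref{thm:main} will be deduced from the following three theorems.

\begin{theorem}\label{thm:transfer}
Every prefix exchanging pair over involutions is a prefix exchanging pair over permutations.
\end{theorem}

\begin{theorem}\label{thm:tail}
The two patterns of a prefix exchanging pair over involutions have the same tail.
\end{theorem}

\begin{theorem}\label{thm:cancel}
Let $\alpha,\beta,\gamma$ be nonempty patterns.
\begin{itemize}
\item[(1)] If $\alpha\oplus\gamma\sim_s\beta\oplus\gamma$, then $\alpha\sim_s\beta$.
\item[(2)] If $\alpha$ and $\beta$ are involutions and $\alpha\oplus\gamma\approx_s\beta\oplus\gamma$, then $\alpha\approx_s\beta$.
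\end{itemize}
\end{theorem}

We first record some facts about a diagram $\lambda$ of order $n$. Let $x,y\le n$ and $(x+1,y+1)\notin\lambda$. No point of a transversal lies both to the right of column $x$ and above row $y$. Hence
\begin{equation}\label{eq:rect}
\text{every transversal has exactly $x+y-n$ points in $[x]\times[y]$.}
\end{equation}
Let $(x_1,y_1),\ldots,(x_r,y_r)$ be the corners from left to right, and put $R_i=[x_i]\times[y_i]$. By (\ref{eq:rect}), the number $h_i$ of points in $R_i$ and the number $v_i$ of points in $R_i\cap R_{i+1}$ depend only on $\lambda$. We call $h_i$ the {\em height} of the $i$-th corner, and
$$(h_1,\ldots,h_r;\,v_1,\ldots,v_{r-1})$$
the {\em profile} of $\lambda$. These numbers are the heights of the turning points of the Dyck path that bounds $\lambda$. So the profile determines $\lambda$, and every sequence with $0\le v_i<\min(h_i,h_{i+1})$ is a profile.

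Reading the patterns in $R_1,\ldots,R_r$ identifies the transversals of $\lambda$ with the sequences $(\pi^{(1)},\ldots,\pi^{(r)})$, $\pi^{(i)}\in\cS_{h_i}$, in which the $v_i$ smallest entries of $\pi^{(i)}$ are order isomorphic to the first $v_i$ entries of $\pi^{(i+1)}$. Indeed, after the shared entries are identified, the first and last rectangles containing a point give its column group and row group. The patterns then give the order within each group.

For a set $\Pi$ of patterns, let $C_\lambda(\Pi)$ be the number of transversals of $\lambda$ in which {\em every} $R_i$ contains a pattern from $\Pi$.

\begin{lemma}\label{lem:C}
If $|\cT_\mu(\Pi)|=|\cT_\mu(\Pi')|$ for all $\mu$, then $C_\lambda(\Pi)=C_\lambda(\Pi')$ for all $\lambda$.
\end{lemma}

\begin{proof}
By inclusion-exclusion, it suffices to compare the numbers of transversals with no occurrence inside $\nu$, where $\nu$ is a union of some of the $R_i$. Fix the points outside $\nu$. The other points form an arbitrary transversal of the diagram obtained from $\nu$ by deleting the rows and columns already used. The hypothesis applies to this diagram.
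\end{proof}

\begin{lemma}\label{lem:pair}
Let $(\alpha,\beta)$ be a prefix exchanging pair over involutions, and put $\sigma=\alpha\oplus\gamma$ and $\sigma'=\beta\oplus\gamma$ for any pattern $\gamma$. Then $|\cT_\lambda(\sigma,\sigma^{-1})|=|\cT_\lambda(\sigma',\sigma'^{-1})|$ for every $\lambda$.
\end{lemma}

\begin{proof}
The pair $(\sigma,\sigma')$ is also prefix exchanging, so $\sigma\approx_s\sigma'$ by Theorem \ref{thm:sym}. Let $\lambda$ have order $n$. Form a self-conjugate diagram $\hat\lambda$ from the square $[n]\times[n]$ by putting $\lambda$ on top of it and the conjugate of $\lambda$ to its right.

A symmetric transversal of $\hat\lambda$ consists of a transversal $T$ of the copy of $\lambda$ and its mirror image. No occurrence meets both parts, and the mirror image contains $\sigma$ exactly when $T$ contains $\sigma^{-1}$. Thus $|\cST_{\hat\lambda}(\sigma)|=|\cT_\lambda(\sigma,\sigma^{-1})|$, and likewise for $\sigma'$.
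\end{proof}

\subsection{Proof of Theorem \ref{thm:transfer}}

Let $(\alpha,\beta)$ be a prefix exchanging pair over involutions. Since $(\alpha\oplus\gamma,\beta\oplus\gamma)$ is again such a pair, it is enough to prove that $|\cS_m(\alpha)|=|\cS_m(\beta)|$ for all $m$. Suppose that $m\ge1$ is the least exception. Put $B=m+1$, $N=2B$, and
$$\tau=J_B\ominus\underbrace{I_B\ominus\cdots\ominus I_B}_{N},\qquad\text{so that}\qquad \tau^{-1}=\underbrace{I_B\ominus\cdots\ominus I_B}_{N}\ominus J_B.$$

We claim that a common pattern of $\tau$ and $\tau^{-1}$ has length at most $NB$. Such a pattern is a skew sum of increasing blocks. If all its blocks are single points, its length is at most $N+B\le NB$. Otherwise, let it have $p\ge1$ larger blocks, with $q_1$ single blocks before the first of them and $q_2$ single blocks after the first of them. Containment in $\tau^{-1}$ gives $p+q_1\le N$, and containment in $\tau$ gives $p+q_2\le N$. So its length is at most $pB+2(N-p)\le NB$, as claimed.

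Let $n=|\tau|+m$. By the claim, a permutation containing both $\tau$ and $\tau^{-1}$ has length at least $2|\tau|-NB=|\tau|+B>n$. Hence, for $\sigma=\alpha\oplus\tau$ and for $\sigma=\beta\oplus\tau$,
$$n!-|\cS_n(\sigma,\sigma^{-1})|=2\bigl(n!-|\cS_n(\sigma)|\bigr).$$
By Lemma \ref{lem:pair}, it follows that $|\cS_n(\alpha\oplus\tau)|=|\cS_n(\beta\oplus\tau)|$.

Now apply (\ref{eq:col}) to the square of order $n$. By Lemma \ref{lem:key} with $j=1$ and $s=m$, each $G$ has at most one maximal anchor. So $\mu(G)$ is a square, possibly empty, of order at most $m$. Order $m$ is attained by the copy of $\tau$ in the last $|\tau|$ rows and columns. Therefore $|\cS_n(\alpha\oplus\tau)|-|\cS_n(\beta\oplus\tau)|$ is a positive multiple of $|\cS_m(\alpha)|-|\cS_m(\beta)|\ne0$, a contradiction.\qed

\subsection{Proof of Theorem \ref{thm:tail}}

Let $(\alpha,\beta)$ be a prefix exchanging pair over involutions. Theorems \ref{thm:transfer} and \ref{thm:perm} give $\alpha\oplus\gamma\sim_s\beta\oplus\gamma$ for every $\gamma$, empty or not. In particular, $\alpha$ and $\beta$ have the same length $k$. Transposing diagrams shows that the inverses of these patterns are also shape-Wilf-equivalent. By Lemmas \ref{lem:C} and \ref{lem:pair}, each of the numbers
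\begin{equation}\label{eq:inv}
C_\lambda(\sigma),\qquad C_\lambda(\sigma^{-1}),\qquad C_\lambda(\sigma,\sigma^{-1})
\end{equation}
has the same value for $\sigma=\alpha\oplus\gamma$ as for $\sigma=\beta\oplus\gamma$.

Let $\eta$ be any pattern, possibly empty. In an occurrence of $\alpha$ in $\alpha^{-1}\oplus\eta$, each component of $\alpha$ lies within one of the two summands. Hence
\begin{equation}\label{eq:tail}
\alpha\le\alpha^{-1}\oplus\eta\quad\Longleftrightarrow\quad\text{$\eta$ contains the tail of $\alpha$.}
\end{equation}
We shall detect this condition from the numbers (\ref{eq:inv}).

Let $\varepsilon=23\cdots L1$ with $L=k+|\eta|+3$. This pattern is indecomposable and is not an involution. Put $\gamma=\eta^{-1}\oplus\varepsilon$, $\sigma=\alpha\oplus\gamma$ and $v=k+|\eta|$. Let $\lambda$ have profile $(|\sigma|,\,v+|\gamma|;\,v)$. Since $R_1$ holds exactly $|\sigma|$ points and $\sigma\ne\sigma^{-1}$, the number
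$$D=C_\lambda(\sigma,\sigma^{-1})-C_\lambda(\sigma)-C_\lambda(\sigma^{-1})$$
counts the transversals in which the pattern of $R_1$ is one of $\sigma,\sigma^{-1}$, while $R_2$ avoids that pattern and contains the other. We claim that $D>0$ if and only if $\alpha\le\alpha^{-1}\oplus\eta$.

Suppose that $R_1$ has the pattern $\sigma^{-1}=\alpha^{-1}\oplus\eta\oplus\varepsilon^{-1}$ and that $R_2$ contains $\sigma$. The first $v$ points of $R_2$ form $\alpha^{-1}\oplus\eta$. Only $|\gamma|$ points follow them, so they include the first $k$ points of the occurrence of $\sigma$. Thus $\alpha\le\alpha^{-1}\oplus\eta$. With the roles of $\sigma$ and $\sigma^{-1}$ reversed we get $\alpha^{-1}\le\alpha\oplus\eta^{-1}$, which is the same condition.

Conversely, suppose that $\alpha\le\alpha^{-1}\oplus\eta$. Take the transversal with pattern $\sigma^{-1}$ in $R_1$ and pattern $\alpha^{-1}\oplus\eta\oplus\gamma$ in $R_2$. The latter pattern contains $\sigma$. Its only component of length at least $L$ is $\varepsilon$, so it avoids $\varepsilon^{-1}$ and hence $\sigma^{-1}$. Thus $D>0$, and the claim holds.

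Replacing $\alpha$ by $\beta$ does not change $D$. By (\ref{eq:tail}), the tails of $\alpha$ and $\beta$ are contained in the same patterns $\eta$. So they are equal.\qed

\subsection{Proof of Theorem \ref{thm:cancel}}

We treat the two parts together. In part (1), let $\Sigma=\{\gamma\}$ and $F(\mu)=|\cT_\mu(\alpha)|-|\cT_\mu(\beta)|$. In part (2), let $\Sigma=\{\gamma,\gamma^{-1}\}$ and $F(\mu)=|\cST_\mu(\alpha)|-|\cST_\mu(\beta)|$, and consider only self-conjugate diagrams and symmetric placements. By Lemma \ref{lem:colour},
\begin{equation}\label{eq:zero}
\sum_{G\ \mathrm{admissible\ in}\ \lambda}F(\mu(G))=0\qquad\text{for every }\lambda.
\end{equation}

Suppose that $F$ is not identically zero. The heights of the corners of a diagram, sorted in decreasing order, form an integer partition, and the lexicographic order on integer partitions is a well-ordering. Among the diagrams with $F\ne0$, choose $\mu_0$ so that this partition is least and, subject to that, $\sum v_i$ is least. Let $\mu_0$ have profile $(h_1,\ldots,h_r;v_1,\ldots,v_{r-1})$.

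Put $g_i=|\gamma|$, with one exception: in part (2), if the $i$-th corner is on the diagonal, let $g_i$ be the least length of an involution containing $\gamma$. Enlarge $\mu_0$ by inserting $g_i$ new columns just after the $i$-th corner and $g_i$ new rows just above it, meeting in a new $g_i\times g_i$ square. This gives the diagram $\lambda$ with profile
$$(h_1+g_1,\ldots,h_r+g_r;\,v_1,\ldots,v_{r-1}).$$
Let $R_1,\ldots,R_r$ be its corner rectangles.

First we exhibit an admissible $G_0$ with $\mu(G_0)=\mu_0$. In part (1), fill each new square with $\gamma$. In part (2), use $\gamma$ above the diagonal, $\gamma^{-1}$ below it, and a shortest involution containing $\gamma$ on it. Each $R_i$ meets the resulting placement $G_0$ only in the $i$-th new square, so every occurrence in $G_0$ lies in one new square. Hence the part of $W(G_0)$ in the old rows and columns is $\mu_0$. Removing the points of $G_0$ that lie in $W(G_0)$ would preserve the maximal anchors, and in part (2) the symmetry. By the minimality of the $g_i$ there are no such points. So $G_0$ is admissible.

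Next let $G$ be any admissible placement with $F(\mu)\ne0$, where $\mu=\mu(G)$. We show that $\mu=\mu_0$. Complete $G$ to a transversal and call the added points white. Each corner of $\mu$, viewed as a square of $W(G)$, lies below and to the left of an occurrence in $G$. Assign the corner to a rectangle $R_i$ containing that occurrence. Then $R_i$ contains at least $g_i$ points of $G$; in the exceptional case this holds because $G\cap R_i$ is symmetric. So $R_i$ contains at most $h_i$ white points, and the height of the corner is at most $h_i$.

The height is less than $h_i$ if $R_i$ contains a second corner of $\mu$. Indeed, by (\ref{eq:rect}) applied to $\mu$, the smallest rectangle $[x]\times[y]$ containing two corners holds more white points than the rectangle of either corner.

Thus the heights of $\mu$ arise from those of $\mu_0$ by keeping each $h_i$ or replacing it with finitely many smaller numbers, possibly none. Any replacement makes the partition lexicographically smaller. So each $R_i$ is assigned exactly one corner $P_i$, this corner has height $h_i$, and $R_i$ contains no other corner of $\mu$.

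If $i<j$ and $P_j$ were to the left of $P_i$, then $P_j$ would lie in $R_i$. Hence $P_1,\ldots,P_r$ appear from left to right. The white points shared by the rectangles of $P_i$ and $P_{i+1}$ lie in $R_i\cap R_{i+1}$, so there are at most $v_i$ of them. By the choice of $\mu_0$, equality holds for all $i$. So $\mu$ and $\mu_0$ have the same profile, and $\mu=\mu_0$.

The sum in (\ref{eq:zero}) is therefore a positive multiple of $F(\mu_0)\ne0$, a contradiction.\qed

\noindent{\bf Proof of Theorem \ref{thm:main}.}
Let $\beta$ be a partner of $\alpha=\alpha'\oplus\gamma$ over involutions. By Theorem \ref{thm:transfer} it is a partner over permutations, so $\alpha\sim_s\beta$ by Theorem \ref{thm:perm}. By Theorem \ref{thm:tail}, we have $\beta=\beta'\oplus\gamma$, where $\beta'$ is the head of $\beta$ and $|\beta'|=|\alpha'|$. If the heads or the tail are empty, then $\alpha'\sim_s\beta'$ is immediate. Otherwise it follows from Theorem \ref{thm:cancel}(1). This proves (1).

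For (2), let $\iota(\sigma)$ be the least length of an involution containing $\sigma$. We have
$$\iota(\sigma\oplus\tau)=\iota(\sigma)+\iota(\tau).$$
The inequality $\le$ is clear. For the reverse, consider an occurrence of $\sigma\oplus\tau$ in an involution. The coordinate sum $x+y$ is smaller on the copy of $\sigma$ than on the copy of $\tau$. So the two copies remain disjoint when each is enlarged by its mirror image.

Now suppose that $\alpha'$ is an involution. Theorem \ref{thm:sym} gives $\alpha\approx_s\beta$, so $\iota(\alpha)=\iota(\beta)$. Hence $\iota(\beta')=\iota(\alpha')=|\alpha'|=|\beta'|$, and $\beta'$ is an involution. Then $\alpha'\approx_s\beta'$, by Theorem \ref{thm:cancel}(2) or trivially if the heads or the tail are empty. Conversely, if $\alpha'\approx_s\beta'$ are involutions, then (\ref{eq:scol}) with the suffix $\gamma\oplus\tau$ shows that $\beta'\oplus\gamma$ is a partner of $\alpha$.\qed

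\section{Proof of Theorem \ref{thm:SW} and the corollaries}\label{sec:4}

\noindent{\bf Proof of Theorem \ref{thm:SW}.}
Suppose that $231\oplus\gamma$ and $312\oplus\gamma$ form a prefix exchanging pair over involutions. Let $\varepsilon=23\cdots L1$ with $L=|\gamma|+6$. For $\theta\in\{231,312\}$, put
$$\sigma=\theta\oplus\gamma\oplus\varepsilon\oplus\varepsilon,\qquad K=|\sigma|,\qquad \Pi=\{\sigma,\sigma^{-1}\}.$$
The numbers (\ref{eq:inv}) do not depend on $\theta$.

For $\pi\in\Pi$, let $u(\pi)$ count the permutations in $\cS_{K+1}$ that contain a pattern from $\Pi$ and whose first $K-1$ entries form $\pi$ with its maximum deleted. We have $u(\sigma)>0$, since appending a new maximum and then a suitable smaller entry restores $\sigma$.

On the other hand, $u(\sigma^{-1})=0$. Deleting the maximum of $\sigma^{-1}$ leaves a pattern $P$ whose only component of length at least $L-2$ is $\varepsilon^{-1}$. The first $K-2$ entries of $\sigma$ contain $\varepsilon$, and the first $K-2$ entries of $\sigma^{-1}$ have components of lengths $L$ and $L-2$. Neither is contained in $P$.

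Let $w$ count the permutations in $\cS_{K+1}$ that contain a pattern from $\Pi$ and whose three smallest entries form $\theta$. Then
$$C_\lambda(\Pi)=\begin{cases}u(\sigma)&\text{for the profile }(K,K+1;\,K-1),\\ w\,u(\sigma)&\text{for the profile }(K+1,K,K+1;\,3,K-1).\end{cases}$$
So $w$ does not depend on $\theta$.

No permutation in $\cS_{K+1}$ contains both patterns of $\Pi$, because deleting one entry of $\sigma$ leaves a copy of $\varepsilon$, which $\sigma^{-1}$ avoids. The permutations containing $\sigma$ contribute $C_\lambda(\sigma)$ to $w$, where $\lambda$ has profile $(K+1,K;3)$. Hence the contribution $w'$ of those containing $\sigma^{-1}$ does not depend on $\theta$ either.

We compute $w'$ directly. Its permutations arise by inserting one entry into $\sigma^{-1}$, which begins with $\theta^{-1}$. As $\theta^{-1}\ne\theta$, the new entry is among the three smallest.

\noindent{\bf Case (i)} $\theta=231$. The two smallest entries of $\sigma^{-1}$ are in increasing order, in positions $2$ and $3$. The new entry must be smaller than both and to their right. This gives $w'=K-2$.

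\noindent{\bf Case (ii)} $\theta=312$. The two smallest entries of $\sigma^{-1}$ are in decreasing order, in positions $1$ and $3$. The new entry may lie between them in value and to their right, which gives $K-2$ permutations. Otherwise it is smaller than both and lies between them in position. The result then begins with $3412$, which has been counted, or with $3142$, which has not. This gives $w'=K-1$.

The two values differ, a contradiction.\qed

A pattern is {\em layered} if it is a direct sum of decreasing patterns, its {\em layers}. We use two known facts about $\mathrm{gr}(\sigma)=\lim_n|\cS_n(\sigma)|^{1/n}$. Regev \cite{Regev} proved that $\mathrm{gr}(I_{k+1})=k^2$. B\'ona \cite{Bona} proved that $\mathrm{gr}(\sigma)>k^2$ if $\sigma\in\cS_{k+1}$ is layered, its first and last layers have size $1$, and some layer is larger.

\noindent{\bf Proof of Corollary \ref{cor:mono}.}
The listed patterns are partners of $I_k$ by \cite{BWX,BS}. By Theorems \ref{thm:perm} and \ref{thm:transfer}, every partner $\beta$ satisfies $\beta\sim_sI_k$.

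We first show that a pattern $\beta\in\cS_k$ that is shape-Wilf-equivalent to a layered pattern is layered. In a layered pattern, the first $v$ entries are order isomorphic to the $v$ smallest entries for every $v<k$. By Lemma \ref{lem:C} for the profiles $(k,k;v)$, the same holds for $\beta$.

In particular, deleting the last entry of $\beta$ and deleting its maximum give the same pattern $\beta^-$. This pattern inherits the property just stated, so by induction on the length it is layered. If $\beta$ ends with $k$, then $\beta=\beta^-\oplus1$. If $k$ is in position $p<k$, then the last layer of $\beta^-$ begins in position $p$, and inserting $k$ there lengthens that layer. In both cases $\beta$ is layered.

Now write $\beta=J_a\oplus\delta$ with $\delta$ layered. By \cite{BWX}, the patterns $I_a\oplus\delta\oplus1$, $\beta\oplus1$ and $I_{k+1}$ have equally many avoiders of each length. The two facts above force $\delta=I_{k-a}$.\qed

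\noindent{\bf Proof of Corollary \ref{cor:count}.}
The number of patterns in $\cS_k$ that are direct sums of two patterns of length at least $4$ is at most $\sum_{j=4}^{k-4}j!\,(k-j)!=O((k-4)!)$. For $k\ge10$, every other pattern has the form $\alpha=\rho\oplus\varepsilon\oplus\rho'$ with $|\rho|,|\rho'|\le3$ and $\varepsilon$ indecomposable of length at least $4$. Only $O(|\cI_k|)=o((k-4)!)$ of these have $\varepsilon$ an involution. For the rest, $\varepsilon$ is not contained in $\alpha^{-1}$, so the head of $\alpha$ has length at most $3$.

Consider such an $\alpha$. By Theorem \ref{thm:main}, each partner has the same tail and a shape-Wilf-equivalent head. By the preceding proof, two distinct shape-Wilf-equivalent patterns of length at most $3$ lie together in one of
$$\{12,21\},\qquad\{123,213,321\},\qquad\{231,312\}.$$
Theorem \ref{thm:SW} excludes the last set. So every partner of $\alpha$ is monotonically related to $\alpha$, and the converse holds by \cite{BS}.

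Finally, each class of monotonically related patterns has exactly one member whose first component is not $J_a$ for any $a\ge2$. There are therefore $k!-\sum_{a=2}^k(k-a)!$ such classes, which gives the stated count. As this count is $(1-o(1))\,k!$, almost every pattern is alone in its class.\qed

\end{document}
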